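# Raising a weight is shorting a leaf: a short proof of Poudevigne's monotonicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poudevigne proved that the vertex-reinforced jump process (VRJP) becomes more transient as its weights increase. His main theorem is a martingale coupling of the associated random Schrödinger operators. We give a short, self-contained proof of that theorem in full generality. To raise the weight of an edge $ab$, we attach a leaf to $a$ and identify the leaf with $b$. Attaching a leaf does not change the Green function. Identifying vertices preserves a Laplace transform, and one derivative of this transform gives the martingale property.

## 1. Introduction

### The theorem

A *network* on a finite set $V$ is a symmetric matrix $W\in[0,\infty)^{V\times V}$ with zero diagonal. Paths and connected components refer to the edges of positive weight. Let $\Omega_W$ be the set of positive definite symmetric matrices $H$ with $H_{ij}=-W_{ij}$ for $i\ne j$, and put $dH=\prod_i dH_{ii}$. We always write $G=H^{-1}$, and likewise $G^+=(H^+)^{-1}$, and so on. For $I\subset V$, the symbol $H_I$ denotes the $I\times I$ submatrix.

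For $\eta\in[0,\infty)^V$, define on $\Omega_W$ the measure

$$
\nu^{W,\eta}(dH)=\frac{e^{-S(H,\eta)/2}}{\sqrt{(2\pi)^{|V|}\det H}}\,dH,
\qquad
S(H,\eta)=\langle \mathbf 1,H\mathbf 1\rangle+\langle\eta,G\eta\rangle-2\langle\mathbf 1,\eta\rangle ,
$$

and put $\nu^W=\nu^{W,0}$. These are probability measures (Lemma 1). With $H_{ii}=2\beta_i$, they are the laws of the $\beta$-field of [STZ, SZ], denoted $\tilde\nu^{W,\eta}$ in [P].

To *short* a nonempty set $U\subset V$ is to replace it by a single vertex $*$. With $I=V\setminus U$, the resulting network $\bar W$ on $I\cup\{*\}$ and the image $\bar x$ of a vector $x\in\mathbb R^V$ are given by

$$
\bar W_I=W_I,\qquad \bar W_{i*}=\sum_{j\in U}W_{ij}\quad(i\in I),\qquad
\bar x_I=x_I,\qquad \bar x_*=\sum_{j\in U}x_j .
$$

**Theorem** (Poudevigne [P, Theorem 5]). *Let $W^-$ and $W^+$ be networks on $V$ that differ only on the pair $\{a,b\}$, where $0\le W^-_{ab}<W^+_{ab}$. Let $W^\infty$ be obtained from either by shorting $\{a,b\}$, and let $x\in[0,\infty)^V$. There is a coupling of $H^-\sim\nu^{W^-}$, $H^+\sim\nu^{W^+}$ and $H^\infty\sim\nu^{W^\infty}$ such that, for every $y\in[0,\infty)^V$, almost surely:*

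1. *$H^-_{ii}=H^+_{ii}=H^\infty_{ii}$ for all $i\notin\{a,b\}$;*
2. *$\langle x,G^-x\rangle=\langle x,G^+x\rangle=\langle\bar x,G^\infty\bar x\rangle$;*
3. *$\mathbb E[\langle x,G^+y\rangle\mid H^\infty]=\langle\bar x,G^\infty\bar y\rangle$;*
4. *$\mathbb E[\langle x,G^-y\rangle\mid H^+]=\langle x,G^+y\rangle$, provided $a$ and $b$ are connected in $W^-$.*

The variables in 3 and 4 are nonnegative, so the conditional expectations make sense without integrability. The networks may be disconnected, and $x$ may have zero entries. The theorem implies that the recurrence/transience transition is unique for the VRJP and for the edge-reinforced random walk on $\mathbb Z^d$, $d\ge3$ (see Section 5).

### Previous proofs

Poudevigne [P, Sections 2–4] first reduces to two vertices, using the marginal and conditional laws of the $\beta$-field. He then makes a nonlinear change of variables, depending on $x$, which leads to a family of "tilted Gaussian" laws. He couples two such laws by an explicit two-point kernel, and verifies the marginals and the martingale identity by computation.

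Huang and Zeng [HZ] gave a second proof of the convex comparison inequality that follows from the theorem, and stated it for multivariate convex functions. They use Berezin integrals, supersymmetric integration by parts, horospherical coordinates and a change of root. Their aim is a method that is less tied to this model, and they do not construct the coupling.

A special case of assertion 3 is older: it is the martingale of Sabot and Zeng [SZ]. Disertori, Merkl and Rolles [DMR] obtained that martingale by expanding an exponential generating identity. We borrow this device in Lemma 2.

### What is new

The contribution is the proof. It rests on the following observation, which to my knowledge has not been used for this model:

> The comparison of $W^-$ with $W^+$ is itself a comparison between a network and its shorted version, on a network with one extra leaf.

This parallels the classical link between Rayleigh's monotonicity law and the shorting law for electrical networks [DS]. Both halves of the theorem thus follow from a single shorting lemma, which we prove for arbitrary $x$ directly on the whole network. No two-vertex reduction, tilted Gaussian law, transition kernel or supersymmetry is needed.

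Sections 2–4 contain the complete proof and use only textbook linear algebra and measure theory. This includes a proof of the known Lemma 1, which [P] quotes from the literature.

## 2. Removing a vertex

Single out a vertex $v$, put $u=(W_{iv})_{i\neq v}$, and write

$$
H=\begin{pmatrix}A&-u\\-u^{\mathsf T}&s+\langle u,A^{-1}u\rangle\end{pmatrix}.
$$

By the Schur complement formulas, $H$ is positive definite exactly when $A$ is positive definite and $s>0$. In that case

$$
\det H=s\det A,\qquad
G=\begin{pmatrix}A^{-1}&0\\0&0\end{pmatrix}+\frac{hh^{\mathsf T}}{s},
\qquad h=\begin{pmatrix}A^{-1}u\\1\end{pmatrix}.
\tag{1}
$$

By induction on $|V|$, all entries of $G$ are nonnegative. We allow the empty matrix, with determinant $1$, and for $V=\emptyset$ we take $\nu^{W,\eta}$ to be the unit mass.

For $m\ge0$, let

$$
\rho_m(s)=\frac{1}{\sqrt{2\pi s}}\,e^{-(s-m)^2/(2s)},\qquad s>0 .
$$

This is the reciprocal inverse Gaussian density, or the $\chi_1^2$ density if $m=0$. To check its mass for $m>0$, note that the substitution $s\mapsto m^2/s$ gives $\int\rho_m\,ds=\int\frac ms\rho_m\,ds$. The substitution $z=\sqrt s-m/\sqrt s$ shows that the average of these two integrals is $1$.

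**Lemma 1** (restriction; [SZ, LW]). *For $I\subset V$, the image of $\nu^{W,\eta}$ under $H\mapsto H_I$ is $\nu^{W_I,\hat\eta}$, where*

$$
\hat\eta_i=\eta_i+\sum_{j\notin I}W_{ij}\qquad(i\in I).
$$

*Proof.* It suffices to remove one vertex $v$. Put $m=\langle h,\eta\rangle=\eta_v+\langle u,A^{-1}\eta_I\rangle\ge0$. Expanding with (1) gives

$$
S(H,\eta)=S(A,\eta_I+u)+s+\frac{m^2}{s}-2m .
$$

Since $dH=dA\,ds$ and $\det H=s\det A$, we get $\nu^{W,\eta}(dH)=\nu^{W_I,\eta_I+u}(dA)\,\rho_m(s)\,ds$. Integrate over $s$. ∎

Taking $I=\emptyset$ shows that $\nu^{W,\eta}$ has mass one. Taking $I=\{i\}$ shows that $H_{ii}$ has a density of the form $\rho_m$, so all its positive moments are finite.

## 3. Shorting

**Lemma 2.** *Let $\bar W$ be obtained from $W$ by shorting $U$, let $I=V\setminus U$, and let $x\in[0,\infty)^V$. There is a coupling of $H\sim\nu^W$ and $\bar H\sim\nu^{\bar W}$ with*

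$$
H_I=\bar H_I\qquad\text{and}\qquad\langle x,Gx\rangle=\langle\bar x,\bar G\bar x\rangle .
$$

*If $U$ lies in one connected component of $W$, this coupling also satisfies*

$$
\mathbb E[\langle x,Gy\rangle\mid\bar H]=\langle\bar x,\bar G\bar y\rangle
\qquad\text{for all }y\in[0,\infty)^V.
\tag{2}
$$

*Proof.* **Step 1: the coupling.** Let $f$ be bounded and measurable, and let $\eta\in[0,\infty)^V$. By the definition of $\nu^{W,\eta}$ and Lemma 1,

$$
\mathbb E\big[f(H_I)\,e^{-\langle\eta,G\eta\rangle/2}\big]
=e^{-\langle\mathbf 1,\eta\rangle}\int f\,d\nu^{W_I,\hat\eta}.
$$

The right side is unchanged when $(W,\eta)$ is replaced by $(\bar W,\bar\eta)$. Rescaling $\eta$, we obtain for all $t>0$

$$
\mathbb E\big[f(H_I)\,e^{-t\langle\eta,G\eta\rangle}\big]
=\mathbb E\big[f(\bar H_I)\,e^{-t\langle\bar\eta,\bar G\bar\eta\rangle}\big].
\tag{3}
$$

Put $q=\langle x,Gx\rangle$ and $\bar q=\langle\bar x,\bar G\bar x\rangle$. By (3) with $\eta=x$ and uniqueness of Laplace transforms, $T=(H_I,q)$ and $\bar T=(\bar H_I,\bar q)$ have the same law.

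Sample $\bar H$, and then sample $H$ from its conditional law given that $T$ takes the value $\bar T$. Then $H\sim\nu^W$ and $T=\bar T$, which proves the first assertion. Moreover, $H$ and $\bar H$ are conditionally independent given $T$.

**Step 2: the martingale identity.** By linearity it suffices to prove (2) for a basis vector $y=e_j$. The matrices $G$ and $\bar G$ are block diagonal along components, and shorting $U$ merges no components. So if $x$ vanishes on the component of $j$, both sides of (2) are zero. Assume from now on that $j$ is connected to a vertex $o$ with $x_o>0$.

Take $\eta=x+\varepsilon y$ in (3) and differentiate at $\varepsilon=0^+$. Step 3 justifies this and shows that both sides of the resulting identity are finite:

$$
\mathbb E\big[f(H_I)\,e^{-tq}\,\langle x,Gy\rangle\big]
=\mathbb E\big[f(H_I)\,e^{-tq}\,\langle\bar x,\bar G\bar y\rangle\big].
\tag{4}
$$

Here we used $T=\bar T$. By uniqueness of Laplace transforms again, the finite measures $e^{-q}\langle x,Gy\rangle\,d\mathbb P$ and $e^{-q}\langle\bar x,\bar G\bar y\rangle\,d\mathbb P$ agree on $\sigma(T)$.

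Next, $\langle\bar x,\bar G\bar y\rangle$ is a measurable function of $T$. Indeed, (1) applied to $\bar H$ at the vertex $*$ gives

$$
\langle\bar x,\bar G\bar y\rangle=\langle x_I,A^{-1}y_I\rangle+\frac{\langle h,\bar x\rangle\langle h,\bar y\rangle}{s},
\qquad
q=\langle x_I,A^{-1}x_I\rangle+\frac{\langle h,\bar x\rangle^2}{s},
\tag{5}
$$

where $A=H_I$ and $h$ is a function of $A$. If $\langle h,\bar x\rangle=0$, the first expression does not involve $s$. Otherwise the second determines $s$ from $T$.

These two facts and conditional independence give

$$
\mathbb E[\langle x,Gy\rangle\mid\bar H]=\mathbb E[\langle x,Gy\rangle\mid T]=\langle\bar x,\bar G\bar y\rangle .
$$

**Step 3: domination.** Since $(HG)_{il}\ge0$ and $G$ has nonnegative entries,

$$
W_{ik}\,G_{kl}\le H_{ii}\,G_{il}\qquad\text{for all }i,k,l.
\tag{6}
$$

If $W_{ik}>0$, the cases $l=k$ and $l=i$ give $G_{kk}\le(H_{ii}/W_{ik})^2\,G_{ii}$. Iterate this along a path from $o$ to $j$, and use $x_o^2G_{oo}\le q$. We obtain $G_{jj}\le Rq$, where $R$ is a constant times a monomial in the diagonal entries of $H$. These entries have all positive moments, so $R$ is integrable.

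Let $q_\varepsilon=\langle x+\varepsilon y,G(x+\varepsilon y)\rangle$ with $0<\varepsilon\le1$. Positive definiteness gives $2\langle x,Gy\rangle\le q+G_{jj}$, so

$$
0\le\frac{q_\varepsilon-q}{\varepsilon}=2\langle x,Gy\rangle+\varepsilon G_{jj}\le(1+2R)\,q .
$$

Therefore

$$
0\le\frac{e^{-tq}-e^{-tq_\varepsilon}}{\varepsilon}\le(1+2R)\,tq\,e^{-tq}\le1+2R ,
$$

and dominated convergence applies to the left side of (3). The same argument applies to the right side, because the images of $o$ and $j$ are connected in $\bar W$. ∎

## 4. The leaf, and the proof of the theorem

**Lemma 3.** *Let $W'$ be obtained from $W$ by adding a new vertex $c$, joined only to $a\in V$, with weight $\Delta>0$. Let $H'\sim\nu^{W'}$, and define $H$ and $r$ by*

$$
H'=\begin{pmatrix}H+\dfrac{\Delta^2}{r}\,e_ae_a^{\mathsf T}&-\Delta e_a\\[4pt]-\Delta e_a^{\mathsf T}&r\end{pmatrix}.
$$

*Then $H\sim\nu^W$ and $G'_V=G$. Moreover, $r$ is independent of $H$ and has density $\rho_\Delta$.*

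*Proof.* The matrix $H$ is the Schur complement of the entry $r$. Hence $H'\in\Omega_{W'}$ exactly when $H\in\Omega_W$ and $r>0$, and then $G'_V=G$ and $\det H'=r\det H$. Also $dH'=dH\,dr$ and

$$
\langle\mathbf 1,H'\mathbf 1\rangle=\langle\mathbf 1,H\mathbf 1\rangle+\frac{(r-\Delta)^2}{r}.
$$

Thus $\nu^{W'}(dH')=\nu^W(dH)\,\rho_\Delta(r)\,dr$. ∎

**Proof of the theorem.** Let $W'$ be the network $W^-$ with a leaf $c$ attached to $a$ by an edge of weight $\Delta=W^+_{ab}-W^-_{ab}$. If we short $\{b,c\}$ in $W'$ and call the new vertex $b$, we get exactly $W^+$. Extend $x$ and $y$ by $0$ at $c$. This shorting maps the extended vectors back to $x$ and $y$.

Couple $H'\sim\nu^{W'}$ with $H^+\sim\nu^{W^+}$ by Lemma 2, and obtain $H^-\sim\nu^{W^-}$ from $H'$ by Lemma 3. Then

$$
H^-_{ii}=H'_{ii}=H^+_{ii}\quad(i\in V\setminus\{a,b\}),
\qquad
\langle x,G^-x\rangle=\langle x,G'x\rangle=\langle x,G^+x\rangle .
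$$

If $a$ and $b$ are connected in $W^-$, then $c$ and $b$ are connected in $W'$. Since $\langle x,G^-y\rangle=\langle x,G'y\rangle$, identity (2) is then assertion 4.

Now apply Lemma 2 to $W^+$ and $U=\{a,b\}$, which lies in one component because $W^+_{ab}>0$. This gives a coupling of $H^+$ and $H^\infty$ satisfying assertion 3 and the remaining equalities in 1 and 2.

Finally, glue the two couplings: sample $H^+$, and then sample $H^-$ and $H^\infty$ from their conditional laws given $H^+$. Each identity above involves only one of the pairs $(H^-,H^+)$ and $(H^+,H^\infty)$, so all of them still hold. ∎

**Remark (the coupling is explicit).** Suppose $W^+$ is connected and $x\neq0$. To pass from $H^-$ to $H^+$, change the weight of $ab$ and add the independent variable $\Delta^2/r$ to the $(a,a)$ entry. Then choose the $(b,b)$ entry that keeps $\langle x,Gx\rangle$ unchanged. This entry is unique by (5), since $\langle h,x\rangle/s=(G^+x)_b$ is positive by (6).

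The variable $\Delta^2/r$ has the law of $\tau_\Delta$, the time at which Brownian motion with unit drift first reaches level $\Delta$. For $V=\{a,b\}$, $x=e_a$, $y=e_b$ and $w^\pm=W^\pm_{ab}>0$, assertion 4 becomes the familiar backward martingale identity

$$
\mathbb E\big[\tau_{w^-}/w^-\mid\tau_{w^+}\big]=\tau_{w^+}/w^+ .
$$

## 5. Consequences

For completeness we recall how monotonicity follows. These deductions are essentially those of [P].

**Corollary 4.** *Let $W^-\le W^+$ entrywise, with $W^-$ connected. Let $x\in[0,\infty)^V$ be nonzero, and put $\psi^\pm=G^\pm x/\langle x,G^\pm x\rangle$, where $H^\pm\sim\nu^{W^\pm}$. For every convex $F:(0,\infty)^V\to\mathbb R$,*

$$
\mathbb E\,F(\psi^-)\ge\mathbb E\,F(\psi^+).
$$

*Proof.* The entries of $\psi^\pm$ are positive by (6) and connectedness. Lemma 2 with $U=V$ shows that they have mean $1/\langle\mathbf 1,x\rangle$. So both expectations exist in $(-\infty,\infty]$. Raising one weight at a time, we may assume that $W^-$ and $W^+$ differ on a single pair. Assertions 2 and 4 then give $\mathbb E[\psi^-\mid H^+]=\psi^+$, and Jensen's inequality concludes. ∎

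Take $x=e_i$. For $F(z)=f(\langle y,z\rangle)$ with $f$ convex, this is [P, Theorem 6]. For general $F$ it is the multivariate inequality of [HZ], because $(\log(G_{ij}/G_{ii}))_j$ is the $H^{2|2}$ field pinned at $i$ [STZ, Theorem 3].

**Corollary 5** ([P, Theorem 1]). *On an infinite, connected, locally finite graph with positive weights, the probability that the VRJP started at a vertex $o$ is recurrent is non-increasing in the weights.*

*Proof.* As in [P], we use the following consequence of [SZ, Theorem 1]. Short all vertices at distance at least $n$ from $o$ into one vertex $*$, obtaining a finite network $W_n$, and let $H_n\sim\nu^{W_n}$. Then $G_n(o,*)/G_n(*,*)$ converges in law to a variable $\Psi\ge0$, and the VRJP started at $o$ is recurrent with probability $\mathbb P(\Psi=0)$.

Given weights $W^-\le W^+$, apply Corollary 4 to $W_n^\pm$ with $x=e_*$ and $F(z)=e^{-tz_o}$, $t>0$. Letting $n\to\infty$ gives $\mathbb E\,e^{-t\Psi^-}\ge\mathbb E\,e^{-t\Psi^+}$. Letting $t\to\infty$ gives $\mathbb P(\Psi^-=0)\ge\mathbb P(\Psi^+=0)$. ∎

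Uniqueness of the phase transition on $\mathbb Z^d$ follows from Corollary 5 and the zero–one laws of [SZ], exactly as in [P, Section 5]. For the edge-reinforced random walk, one also uses its representation as a VRJP with independent Gamma weights [ST].
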